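\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{rem}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Sharp rates of convergence for optimal multi-pivot QuickSort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
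The normalized number of key comparisons of optimal $K$-pivot QuickSort has a limit law. Holmgren, Ischebeck, Krenn, Lesny and Neininger bounded the Wasserstein and Kolmogorov--Smirnov distances to this law by $O(n^{-1/2+\eps})$ for $K\le4$ and conjectured the same bound for every $K$.

We prove the bounds $O(\ln^2 n/n)$ for $2\le K\le 12$ and $O(n^{\tau_K-1})$ for $K\ge13$, where $\tau_K\in(0,1)$ is an exponent known from $m$-ary search trees. For $K\in\{2,3,4\}$ the order $\ln^2n/n$ is exact, and we identify the asymptotic constants. For $K\ge13$ the order is exact for all but at most one value of the expected cost of sorting the pivots. The conjecture is true for $K\le25$ and false for every $K\ge26$.

The proofs use a Lindeberg-type replacement along a size-biased branch of the recursion tree.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Hoare's QuickSort splits a list at one pivot and sorts the two parts recursively. On a random permutation of $n$ keys its number of comparisons, centered and divided by $n$, converges in distribution \cite{Reg,Roe}. Fill and Janson \cite{FJ} bounded the rate by $O(n^{-1/2})$ in the minimal $\ell_p$ (Wasserstein) metrics and by $O(n^{-1/2+\eps})$ in the Kolmogorov--Smirnov metric $\varrho$. Neininger and R\"uschendorf \cite{NR} found the exact order $\ln n/n$ in a Zolotarev metric. This paper concerns the rate of convergence when $K\ge2$ pivots are used and the partitioning is comparison-optimal.

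\subsection{Multi-pivot QuickSort}

On a list of more than $K$ keys, $K$-pivot QuickSort sorts $K$ pivots, distributes the other keys over the $K+1$ gaps, and recurses. Each key is placed by means of a binary search tree on the pivots, called a \emph{classification tree}. The optimal strategy of Aum\"uller, Dietzfelbinger and Klaue \cite{AD,ADK,ADHKP} selects this tree anew for every key, from the current sizes of the sublists. Two elementary routines complete the algorithm, one for the pivots and one for lists of at most $K$ keys. We allow any two fixed comparison sorts.

Let $X_n$ be the number of comparisons on a uniformly random permutation and $Y_n=(X_n-\E X_n)/n$. Convergence of $Y_n$ to a limit $Z=Z_K$ was shown by Neininger and Straub \cite{NS} for $K=2$ and by Holmgren, Ischebeck, Krenn, Lesny and Neininger \cite{HIKLN} for all $K$. The best rate we are aware of is \cite[Theorem~7]{HIKLN}: for $K\in\{2,3,4\}$, $p\ge1$ and $\eps>0$,
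\begin{equation}\label{old}
\ell_p(Y_n,Z)=O(n^{-1/2+\eps}),\qquad \varrho(Y_n,Z)=O(n^{-1/2+\eps}).
\end{equation}
It is conjectured there that \eqref{old} holds for all $K$.

\subsection{Highlights of the results}

The following statements hold for $\varrho$ and for every $\ell_p$, $1\le p<\infty$.
\begin{itemize}
\item For $2\le K\le12$ the distance between $Y_n$ and $Z$ is $O(\ln^2n/n)$ (Theorem~\ref{t:upper}). Theorem~\ref{t:small} identifies the term of this order in the distribution function, in the distances and in the variance.
\item For $K\in\{2,3,4\}$ this term does not vanish (Theorem~\ref{t:kappa}). So the true rate in the range of \eqref{old} is $\Theta(\ln^2n/n)$. One logarithm is the cost of learning the best classification tree, and the other is the depth of the recursion.
\item For $K\ge13$ the distance is $O(n^{\tau_K-1})$, and this order is exact unless an explicit series vanishes (Theorem~\ref{t:large}). The conjecture holds for $K\le25$ and fails for each $K\ge26$ (Corollary~\ref{c:conj}).
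\end{itemize}
The thresholds correspond to $m=14$ and $m=27$ for $m$-ary search trees, where they govern the space requirement and its covariance with the path length \cite{MP,CH,CFHN}. Phase changes in the rate of normal approximation of the space requirement were found by Hwang \cite{Hw}.

Section~\ref{s:results} states the results, Section~\ref{s:setup} describes a partitioning stage, and Section~\ref{s:proofs} contains the proofs.

\section{Detailed results}\label{s:results}

Fix $K\ge2$ and put $m=K+1$ and $\HH=H_m-1$, where $H_m$ is the harmonic number. For a classification tree $t$ let $h_t\in\mathbb N^m$ be the vector of the depths of its leaves, indexed by $0,\dots,K$. For $x\in\R_{\ge0}^m$ put $|x|=\sum_ix_i$ and $L(x)=\min_t\ip{h_t}x$. We take the keys independent and uniform on $[0,1]$, so that the vector $D$ of spacings of the pivots is uniform on the simplex $\Sigma=\{|x|=1\}$. Set
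\[
\gamma=\E L(D),\qquad \alpha=\gamma/\HH,\qquad b(x)=L(x)+\alpha\sum_ix_i\ln x_i\quad(x\in\Sigma).
\]
Then $\E b(D)=0$. We use the following facts from \cite[Theorems 4 and 6]{HIKLN}. The limit $Z$ is centered and satisfies
\begin{equation}\label{fix}
Z\overset d=b(D)+\ip D\ZZ,
\end{equation}
where $\ZZ=(Z^{(0)},\dots,Z^{(K)})$ consists of independent copies of $Z$, independent of $D$. For all real $s$ we have $\E e^{sY_n}\to\E e^{sZ}<\infty$. Finally, $Z$ has a smooth density $f$, and $f$ and all its derivatives decrease rapidly.

Let $F_n$ and $F$ be the distribution functions of $Y_n$ and $Z$, and $\bar F=\min(F,1-F)$. Recall that $\varrho(Y_n,Z)=\|F_n-F\|_\infty$ and $\ell_p(Y_n,Z)=\|F_n^{-1}-F^{-1}\|_{L_p(0,1)}$.

The polynomial $\phi(z)=(z+1)\cdots(z+K)-m!$ is the indicial polynomial of $m$-ary search trees, shifted by one. Its roots are simple, $1$ is a root, and the largest real part $\tau=\tau_K$ of the other roots satisfies
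\[
\tau<0\ \ (K\le12),\qquad 0<\tau<\tfrac12\ \ (13\le K\le25),\qquad \tfrac12<\tau<1\ \ (K\ge26).
\]
For $K\ge13$ exactly two roots $\lambda,\bar\lambda$ have real part $\tau$, and we take $\im\lambda>0$. See \cite{MP}, \cite[Section~3.3]{Mah} and \cite[Table~1]{CFHN}. Define
\[
r_n=\frac{\ln^2n}{n}\quad(K\le12),\qquad r_n=n^{\tau-1}\quad(K\ge13).
\]

\begin{thm}\label{t:upper}
For all $K\ge2$ and $1\le p<\infty$ we have $\varrho(Y_n,Z)=O(r_n)$ and $\ell_p(Y_n,Z)=O(r_n)$. Moreover, for all $\delta\in(0,1)$ and $M>0$ there is a constant $C$ with
\begin{equation}\label{nonunif}
|F_n(y)-F(y)|\le C\bigl(r_n\bar F(y)^{1-\delta}+n^{-M}\bigr)\qquad(y\in\R,\ n\ge2).
\end{equation}
\end{thm}

For $K\le12$ the leading term comes from the places where the best tree changes. Let $C_t=\{x\in\R^m_{\ge0}:\ip{h_t}x=L(x)\}$. A \emph{wall} is an intersection $W=C_t\cap C_{t'}$ of dimension $K$. It has the normal vector $w=h_t-h_{t'}$ and carries the $K$-dimensional volume $\mathrm{vol}_W$. Put
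\begin{equation}\label{nu}
\nu(dx)=\sum_{W}\frac{\sum_ix_iw_i^2}{2\|w\|_2}\,e^{-|x|}\,\mathrm{vol}_W(dx),\qquad
\kappa_K=\int b\bigl(x/|x|\bigr)\,\nu(dx),\qquad c_K=\frac{\kappa_K}{2\HH}.
\end{equation}

\begin{thm}\label{t:small}
Let $2\le K\le12$ and $1\le p<\infty$. Uniformly in $y\in\R$,
\[
F_n(y)=F(y)+c_Kf'(y)\frac{\ln^2n}n+o\Bigl(\frac{\ln^2n}n\Bigr).
\]
Furthermore $\Var X_n=n^2\,\E Z^2+(2c_K+o(1))\,n\ln^2n$, and
\[
\frac n{\ln^2n}\,\varrho(Y_n,Z)\to|c_K|\,\|f'\|_\infty,\qquad
\frac n{\ln^2n}\,\ell_p(Y_n,Z)\to|c_K|\,\Bigl\|\frac{f'(Z)}{f(Z)}\Bigr\|_p<\infty .
\]
\end{thm}

\begin{thm}\label{t:kappa}
We have
\[
\kappa_2=\frac{23}{120}-\frac3{10}\ln2\approx-0.0163,\qquad
\kappa_3=\frac{695}{2106}-\frac{133}{208}\ln2+\frac{133}{1872}\ln3\approx-0.0352,\qquad\kappa_4\ne0 .
\]
Hence $\varrho(Y_n,Z)$ and all $\ell_p(Y_n,Z)$ are $\Theta(\ln^2n/n)$ for $K\in\{2,3,4\}$.
\end{thm}

For $K\ge13$ the elementary routines matter. Let $R$ be the cost of sorting the pivots, and $P_n$ the cost of the first partitioning stage including $R$. Put $\pi_n=\E P_n$ for $n>K$ and $\pi_n=\E X_n$ for $n\le K$, and
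\begin{equation}\label{B}
e_j=\pi_j-\pi_{j-1}-\gamma,\qquad\chi_j=\prod_{i=1}^j\frac{i+1}{i+\lambda},\qquad
B_K=\frac\gamma{\lambda-1}+\sum_{j\ge1}\frac{e_j\chi_j}{j+1}.
\end{equation}
The series converges absolutely by Lemma~\ref{l:excess} below.

\begin{thm}\label{t:large}
Let $K\ge13$ and $1\le p<\infty$.
\begin{enumerate}
\item[(a)] If $B_K\ne0$, then $\varrho(Y_n,Z)$ and $\ell_p(Y_n,Z)$ are $\Theta(n^{\tau-1})$. If $B_K=0$, they are $o(n^{\tau-1})$.
\item[(b)] For each routine for the short lists, at most one value of $\E R$ gives $B_K=0$.
\item[(c)] If $K\ge26$ and both routines are InsertionSort, then $B_K\ne0$.
\end{enumerate}
\end{thm}

Theorems \ref{t:upper} and \ref{t:large} decide the conjecture.

\begin{cor}\label{c:conj}
For $2\le K\le25$ the bounds \eqref{old} hold, even with $\eps=0$. For every $K\ge26$, with InsertionSort as the elementary routine, both fail whenever $\eps<\tau_K-\frac12$.
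\end{cor}

\begin{rem}
Two points remain open. For $5\le K\le12$, deciding whether $\kappa_K\neq0$ is a finite computation by \eqref{kappaformula}, which we have not carried out. The distances are in any case at least of order $1/n$, because $Y_n$ lives on a lattice of span $1/n$. For $13\le K\le25$ we do not decide whether a particular pair of routines is the possible exception in Theorem~\ref{t:large}(b).
\end{rem}

\section{Partition strategies and probabilistic set-up}\label{s:setup}

Constants $C,c>0$ may depend on the algorithm and on parameters such as $\delta,p,q,M$, but not on the list size or the space variable. We measure a list of $n$ keys by $N=n+1$.

Let $N>m$. For $m\le k\le N$ let $J^{(k)}$ be the vector of sublist sizes, each increased by one, after $k-m$ keys have been classified. Thus $J^{(m)}=\one$ and $|J^{(k)}|=k$. Write $J=J^{(N)}$ and $\hat D=J/N$. Let $h(x)$ be the depth vector of the first tree, in a fixed order, that attains $L(x)$. The optimal strategy classifies the next key with $h(J^{(k)})$. Therefore
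\begin{equation}\label{tanaka}
P_{N-1}=R+\sum_{k=m}^{N-1}\ip{h(J^{(k)})}{J^{(k+1)}-J^{(k)}}=R+L(J)-L(\one)+G_N,
\end{equation}
where $G_N=\sum_{k=m}^{N-1}\bigl(\ip{h(J^{(k)})}{J^{(k+1)}}-L(J^{(k+1)})\bigr)\ge0$ is the excess over the tree that is best in hindsight.

Given $D$, the increments of $(J^{(k)})$ are independent and equal the unit vector $\ee_i$ with probability $D_i$. Unconditionally $(J^{(k)})$ is a P\'olya urn: $J^{(k)}$ is uniform on the compositions of $k$ into $m$ positive parts, and $\E[D\mid J^{(m)},\dots,J^{(k)}]=J^{(k)}/k$. In particular $\PP(J_i=j)\le K/(N-1)$, and $\|J^{(k)}/k-D\|_q=O(k^{-1/2})$ for all $q<\infty$.

There is a closer coupling of $J$ with a copy $D'$ of $D$. Take independent uniform $u_1,\dots,u_K\in(0,1)$. Draw $K$ numbers from $\{1,\dots,N-1\}$, the $i$-th being the one of rank $\lceil(N-i)u_i\rceil$ among those not yet drawn. It differs from $Nu_i$ by at most $K$. Passing to spacings gives $\hat D-D'=O(1/N)$. Since $|b(x)-b(x')|\le C\sum_i|x_i-x_i'|(1+|\ln x_i'|)$, we obtain
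\begin{equation}\label{bclose}
\|b(\hat D)-b(D')\|_q=O(1/N),\qquad\|b(\hat D)-b(D)\|_q=O(N^{-1/2}).
\end{equation}
Note also that $b$ is $\frac12$-H\"older on $\Sigma$.

Put $\mu_N=\E X_{N-1}$ and $V_N=X_{N-1}-\mu_N$. For $N>m$,
\begin{equation}\label{rec}
V_N\overset d=T_N+\sum_iV^{(i)}_{J_i},\qquad T_N=P_{N-1}+\sum_i\mu_{J_i}-\mu_N,
\end{equation}
with copies $V_j^{(i)}$ of $V_j$ that are independent of each other and of $(T_N,J)$. Performing one true partitioning stage and using the limit law afterwards gives the centered variable
\[
U_N=T_N/N+\ip{\hat D}\ZZ\quad(N>m),\qquad U_N=V_N/N\quad(N\le m).
\]

\section{Proofs}\label{s:proofs}

Section~\ref{s:stage} estimates $T_N$, and Section~\ref{s:onestep} compares $U_N$ with $Z$. Section~\ref{s:upper} adds these errors up along a branch of the recursion tree. The remaining sections treat the leading terms and show that they do not vanish.

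\subsection{The cost of one stage}\label{s:stage}

As in \cite[Lemma 8]{HIKLN}, we compare the algorithm with an oracle that knows $D$. Put
\[
\Delta_k=\ip{h(J^{(k)})}D-L(D)\ge0,\qquad\Delta_k'=\ip{h(D)}{J^{(k)}}-L(J^{(k)})\ge0 .
\]
By \eqref{tanaka}, $e_k=\E L(J^{(k)}/k)-\gamma=\E\Delta_k$ for $k>m$. This also holds for $k=m$ if $\E X_K=\E R$.

\begin{lem}\label{l:excess}
The sequence $\E\Delta_k$ is nonincreasing, and $k\,\E\Delta_k+\E\Delta_k'\le m\bigl(\frac{m+1}2-\gamma\bigr)$. Moreover, for all $q<\infty$,
\[
\E G_N=O(\ln N),\qquad\|G_N\|_q=O(\sqrt N),\qquad\E[G_Nb(D)]=(\kappa_K+o(1))\ln N .
\]
\end{lem}

\begin{proof}
Monotonicity holds because $L$ is concave and $J^{(k)}/k$ is a martingale. From $\E[J^{(k)}\mid D]=\one+(k-m)D$ we get
\[
k\,\E\Delta_k+\E\Delta'_k=\E|h(D)|-m\gamma,\qquad
\E[G_N\mid D]=\E\Bigl[\sum_{k=m}^{N-1}\Delta_k+\Delta_N'\Bigm|D\Bigr]+L(\one)-|h(D)| .
\]
As $|h_t|\le m(m+1)/2$, this gives the inequality and the bound on $\E G_N$. Next, $P_{N-1}-R-\sum_{k<N}L(J^{(k)}/k)$ is a martingale with bounded increments, and $L$ is Lipschitz. So $P_{N-1}$ and $L(J)$ are both within $O(\sqrt N)$ of $NL(D)$ in $L_q$, which bounds $\|G_N\|_q$.

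It remains to show $k\,\E[\Delta_kb(D)]\to\kappa_K$. With $w=h_t-h_{t'}$,
\[
\E[\Delta_kb(D)]=\sum_{t\ne t'}\E\bigl[b(D)\ip wD\,\one_{\{D\in C_{t'}\}}\,\PP(h(J^{(k)})=h_t\mid D)\bigr].
\]
By Kraft's equality and Gibbs' inequality, $t$ is the only optimal tree at $(2^{-h_t(i)})_i$. Hence $w$ has entries of both signs and no three depth vectors are collinear. In particular, only two trees are optimal at almost every point of a wall.

In the summand for $(t,t')$, use as coordinates $u=\sqrt k\ip wD\ge0$ and the projection $x$ of $D$ onto $\{\ip wx=0\}$ within the affine hull of $\Sigma$. By Hoeffding's inequality the conditional probability is at most $Ce^{-cu^2}$. If $x\notin C_{t'}$, the indicator is eventually zero. For almost every $x\in C_t\cap C_{t'}$ it is eventually one, and by the central limit theorem the probability tends to $\PP(\mathcal N>u)$, where $\mathcal N$ is centered normal with variance $\sum_ix_iw_i^2$. We have $\int_0^\infty u\,\PP(\mathcal N>u)\,du=\frac14\sum_ix_iw_i^2$, and each wall arises from two ordered pairs. By dominated convergence the limit is
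\[
\frac12\sum_W\E\Bigl[b(D)\sum_iD_iw_i^2\;\delta_0(\ip wD)\,\one_W(D)\Bigr],
\]
where the Dirac mass $\delta_0$ denotes integration over the hyperplane. The factor $\sum_ix_iw_i^2\,\delta_0(\ip wx)$ is homogeneous of degree zero. Writing $D$ as a normalized vector of independent standard exponentials therefore gives \eqref{nu}.\qed
\end{proof}

For the mean we use the Euler differential equation of \cite{CH,FK}.

\begin{lem}\label{l:mean}
There is a constant $\beta$ such that $\eta_N=\mu_N-\alpha N\ln N-\beta N$ satisfies $\eta_{N+1}-\eta_N=O(1/N)$ if $K\le12$. If $K\ge13$, then for some $\tau'\in(0,\tau)$,
\[
\eta_N=2\re(AN^\lambda)+O(N^{\tau'}),\qquad A=\frac{m!\,B_K}{\lambda\,\phi'(\lambda)\,\Gamma(1+\lambda)} .
\]
\end{lem}

\begin{proof}
Let $\pi(z)$ and $\psi(z)$ be the generating functions of $\pi_n$ and $\E X_n-\pi_n$. The recurrence $\binom nK(\E X_n-\pi_n)=m\sum_{j\le n-K}\binom{n-1-j}{K-1}\E X_j$, $n\ge K$, says that $(1-z)^K\psi^{(K)}=m!(\psi+\pi)$. With $\partial=(1-z)\frac d{dz}$ this reads $\phi(\partial-1)\psi=m!\,\pi$, with zero initial values. Partial fractions give $\psi=\sum_\zeta m!\,\psi_\zeta/\phi'(\zeta)$, where $\zeta$ runs over the roots, $(\partial-1-\zeta)\psi_\zeta=\pi$ and $\psi_\zeta(0)=0$. The coefficients $y_n$ of $(1-z)\psi_\zeta$ satisfy
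\[
y_1=0,\qquad(n+1)y_{n+1}=(n+\zeta)y_n+\gamma+e_n,
\]
and $e_n=O(1/n)$ by Lemma~\ref{l:excess}. For $\zeta=1$ we get $y_n=\gamma\ln n+\text{const}+O(1/n)$, and $\phi'(1)=m!\,\HH$.

For $\zeta\ne1$ put $\tilde y_n=y_n-\gamma/(1-\zeta)$, so that $(n+1)\tilde y_{n+1}=(1+\zeta/n)\,n\tilde y_n+e_n$. Thus $n\tilde y_n$ is $O(1)$ if $\re\zeta<0$, and $O(n^{\re\zeta}\ln n)$ otherwise. For $\zeta=\lambda$, since $\chi_n=\Gamma(1+\lambda)n^{1-\lambda}(1+O(1/n))$,
\[
\chi_n\tilde y_{n+1}=\frac\gamma{\lambda-1}+\sum_{j\le n}\frac{e_j\chi_j}{j+1}=B_K+O(n^{-\tau}).
\]
Adding the contributions of all roots to $\pi_n-\pi_{n-1}$ gives $\mu_{n+1}-\mu_n$, and summation over $n$ finishes the proof.\qed
\end{proof}

Put $\eps_N=\ln(N+1)/N$ for $K\le12$ and $\eps_N=N^{\tau-1}$ for $K\ge13$. By \eqref{tanaka} and Lemma~\ref{l:mean},
\begin{equation}\label{toll}
T_N=Nb(\hat D)+G_N+\Xi_N,\qquad\Xi_N=R-L(\one)+\sum_i\eta_{J_i}-\eta_N=O(N\eps_N).
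\end{equation}
In particular $T_N/N$ is bounded, so $\sup_N\E e^{sU_N}<\infty$ for all real $s$. The induction over moments of \cite{FJ,HIKLN} now gives a preliminary rate.

\begin{lem}\label{l:rough}
Let $\theta=\max(\tau,2/3)$. For all $q<\infty$, both $\ell_q(NU_N,NZ)$ and $\ell_q(V_N,NZ)$ are $O(N^\theta)$.
\end{lem}

\begin{proof}
The first bound follows from the coupling with $D'$, \eqref{toll} and Lemma~\ref{l:excess}. Let $d_q(N)=\ell_q(V_N,NZ)$, and couple $V_j^{(i)}$ with $jZ^{(i)}$ by quantiles. Given $J$, the differences $V_{J_i}^{(i)}-J_iZ^{(i)}$ are independent and centered. Expand the $q$-th moment of their sum. For $q=2$ the mixed terms vanish. For an integer $q>2$ they are $O(N^{q\theta})$ by induction on $q$. In both cases
\[
d_q(N)\le\bigl(m\,\E\, d_q(J_0)^q\bigr)^{1/q}+CN^\theta .
\]
Since $J_0<N$ and $m\,\E\hat D_0^{q\theta}\to m\,\E D_0^{q\theta}<1$, induction on $N$ gives $d_q(N)=O(N^\theta)$.\qed
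\end{proof}

\subsection{Smoothing and the one-step error}\label{s:onestep}

Call a family of distribution functions \emph{regular} if for each $k$ their $k$-th derivatives are uniformly bounded. Adding independent random variables preserves regularity. The Landau--Kolmogorov inequality on a half-line states that $\|\Phi^{(j)}\|_\infty\le C\|\Phi\|_\infty^{1-j/k}\|\Phi^{(k)}\|_\infty^{j/k}$ for $0<j<k$. Applied on $(-\infty,y]$, it gives, uniformly over a regular family,
\begin{equation}\label{LK}
|\Phi^{(j)}(y)|\le C\,\Phi(y)^{1-\delta}\qquad\text{for each }j\ge1,\ \delta\in(0,1).
\end{equation}
In particular $F^{1/q}$ is Lipschitz for every $q\ge1$, so that
\begin{equation}\label{shift}
|F(y+u)-F(y)|\le C_q\bigl(|u|F(y)^{1-1/q}+|u|^q\bigr),\qquad F(y+u)\le C_q\bigl(F(y)+|u|^q\bigr).
\end{equation}
These estimates, and those of Lemma~\ref{l:onestep} and \eqref{Dbound} below, hold with the same proofs for upper tails.

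The variables $V_j$ become regular after a perturbation on the scale of the lattice. The idea of matching the size of the subproblems to the scale to be smoothed is from Bollob\'as, Fill and Riordan \cite{BFR}.

\begin{lem}\label{l:smooth}
There is a random variable $\xi$, independent of everything else, such that $\PP(|\xi|>y)\le Ce^{-cy^{2/3}}$ and the laws of $(V_j+\xi)/j$, $j\ge1$, form a regular family.
\end{lem}

\begin{proof}
As $V_j/j$ converges to a law with a density, there are $a>0$ and $u_0\in(0,1)$ with $|\E e^{\mathrm iuV_j}|\le e^{-2a}$ whenever $|u|\le u_0$ and $1\le|u|j\le8K$. Choose $0<c\le a/(8K)$ with $e^{Kc}(1+e^{-a})\le2$. We claim that
\[
|\E e^{\mathrm iuV_j}|\le e^{-a-c|u|j}\qquad(|u|\le u_0,\ |u|j\ge1).
\]
This holds for $|u|j\le8K$. For larger $j$ apply \eqref{rec} and induction. At least one part $J_i$ is $\ge1/|u|$. Since $\PP(J_i<1/|u|)\le\frac14$, at least two parts are that large with probability $\ge\frac12$. Each smaller part contributes a factor of at most $1\le e^{c-c|u|J_i}$. Hence $|\E e^{\mathrm iuV_j}|\le e^{Kc-c|u|j}(e^{-a}+e^{-2a})/2$, which proves the claim.

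Let $\xi$ have density proportional to $\prod_{k\ge1}(\sin(t_ky)/(t_ky))^2$, where $t_k=u_0k^{-3/2}/6$. Every factor with $t_k|y|\ge2$ is at most $\frac14$, which gives the tail bound. As $2\sum_k t_k<u_0$, the characteristic function of $\xi$ vanishes outside $[-u_0,u_0]$. So that of $(V_j+\xi)/j$ has modulus at most $e^{-c|t|}$ for all $|t|\ge1$. Fourier inversion gives regularity.\qed
\end{proof}

Define $\cE_N(y)=\PP(U_N\le y)-F(y)$ and $s_N(y)=\PP(U_N\le y)+F(y)$. As $U_N$ and $Z$ are centered,
\[
\cI_N(y):=\int_{-\infty}^y\cE_N=-\int_y^\infty\cE_N .
\]
The next lemma shows that the one-step error is governed by the mean of $G_N$ and not by its much larger $L_q$-norms.

\begin{lem}\label{l:onestep}
For $\delta\in(0,1)$ and $M>0$, uniformly in $N\ge1$ and $y\in\R$,
\[
|\cE_N(y)|+|\cI_N(y)|\le C\eps_N\,e^{-M|y|}\,s_N(y)^{1-\delta}.
\]
\end{lem}

\begin{proof}
It suffices to prove $|\cE_N|\le C\eps_Ns_N^{1-\delta}$ for all $\delta$. Indeed, $s_N$ is nondecreasing and the exponential moments of $U_N$ are bounded, so this implies the claim for $y\le0$. For $y>0$ use the version for upper tails and $s_N(y)\ge F(0)>0$. We may assume $N>m$.

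For $x\in\Sigma$ let $\Phi(x,y)=\PP(\ip x\ZZ\le y)$. If $x_l\ge1/m$, write $\Phi(x,y)=\E F(\zeta)$ with $\zeta=(y-\sum_{i\ne l}x_iZ^{(i)})/x_l$. Each first partial derivative of $\Phi$ is bounded by $m\,\E[(1+|\zeta|+\sum_{i\ne l}|Z^{(i)}|)f(\zeta)]$. By \eqref{LK} and the rapid decrease of $f$, we have $(1+|\zeta|)f(\zeta)\le CF(\zeta)^{1-1/q}$. H\"older's inequality then bounds the derivatives by $C\Phi^{1-1/q}$. So $\Phi^{1/q}$ is Lipschitz on $\Sigma\times\R$ for every $q>1$.

Put $F_x(y)=\Phi(x,y-b(x))$, so that $F(y)=\E F_D(y)$ by \eqref{fix}. The map $x\mapsto F_x(y)^{1/q}$ is $\frac12$-H\"older, uniformly in $y$. Thus $F_{x'}(y)\ge2^{-q}F_x(y)$ for all $x'$ within distance $cF_x(y)^{2/q}$ of $x$, and $F(y)\ge cF_x(y)^{1+2K/q}$. As $q$ is arbitrary,
\begin{equation}\label{sup}
\sup_{x\in\Sigma}F_x(y)\le CF(y)^{1-\delta/2}.
\end{equation}

Now $\cE_N(y)=\E[\Phi(\hat D,y-T_N/N)-\Phi(D',y-b(D'))]$. Let $\rho$ be the distance between the two arguments. By \eqref{bclose}, \eqref{toll} and Lemma~\ref{l:excess}, $\E\rho=O(\eps_N)$ and $\|\rho\|_q=O(N^{\theta-1})$. For large $q$, the Lipschitz property and \eqref{sup} give
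\[
|\cE_N(y)|\le C\,\E\bigl[\rho\,F_{D'}(y)^{1-1/q}+\rho^q\bigr]\le C\eps_NF(y)^{1-\delta}+C\eps_N^{1/\delta}.
\]
This suffices if $s_N(y)^\delta\ge\eps_N$. Otherwise $|\cE_N(y)|\le s_N(y)\le\eps_Ns_N(y)^{1-\delta}$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}\label{s:upper}

We combine Lindeberg's replacement method with a size-biased branch, a standard device for split trees (see, e.g., \cite{BH}). Let $N\ge2m$, $N_0=N$ and $S_0=0$. If $N_k>m$, draw $(T,J)$ as in \eqref{rec} for the size $N_k$, select an index $i$ with probability $J_i/N_k$, and put
\[
N_{k+1}=J_i,\qquad S_{k+1}=S_k+T+\sum_{l<i}V_{J_l}^{(l)}+\sum_{l>i}J_lZ^{(l)},
\]
using fresh independent copies. We call the summands with $l\ne i$ \emph{side terms}, of size $J_l$. The chain is frozen at the first time $k_*$ with $N_{k_*}\le m$. Let $\cF_k$ be generated by the triples $(T,J,i)$ of the first $k$ steps. Put $a_k=N_k/N$ and $\sigma=\min\{k:a_k\le\frac12\}\le k_*$.

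In \eqref{rec}, replace the $V_{J_i}^{(i)}$ by $J_iZ^{(i)}$ one at a time. This writes $\E\varphi(V_N)-\E\varphi(NU_N)$ as a sum over $i$ of differences between $V_{J_i}$ and $J_iZ$, tested against a random shift of $\varphi$. Induction on $N$ gives
\begin{equation}\label{spine}
\E\varphi(V_N)-\E\varphi(NZ)=\E\sum_{k=0}^{k_*}\frac1{a_k}\int\varphi(S_k+N_ky)\,d\cE_{N_k}(y)
\end{equation}
for measurable $\varphi$ of at most exponential growth.

The quantity $\E\sum_i\hat D_i^2$ is less than $1$ and tends to $2/(m+1)$, so it is bounded by some $\vartheta<1$. Consequently
\begin{equation}\label{geo}
\E[a_k;k\le k_*]\le\vartheta^k,\qquad\PP(k_*\ge k)\le N\vartheta^k,\qquad\PP(\sigma>k)\le2\vartheta^k .
\end{equation}
If every side term $jZ$ of $S_k$ is replaced by a copy of $V_j$, and a copy of $V_{N_k}$ is added, the result is distributed as $V_N$. Lemma~\ref{l:rough} therefore shows that
\begin{equation}\label{hybrid}
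\ell_q(S_k+N_kZ,\,NZ)+\ell_q(S_k+N_kU_{N_k},\,NZ)\le C(k+1)N^\theta .
\end{equation}
Here and below the added copies of $Z$ and $U_j$ are independent of the chain.

Let $\Phi_k(z)=\PP(S_k+\xi\le Nz\mid\cF_k)$. By \eqref{spine},
\begin{equation}\label{Dsum}
\cD_N(z):=\PP(V_N+\xi\le Nz)-\PP(NZ+\xi\le Nz)=\E\sum_{k=0}^{k_*}I_k,\qquad
I_k=\frac1{a_k}\int\Phi_k(z-a_ky)\,d\cE_{N_k}(y).
\end{equation}
We claim that
\begin{equation}\label{Ik}
|I_k|\le C\sigma^2a_k\eps_{N_k}\Pi_k^{1-\delta},\qquad\text{where }\ \Pi_k=\int\Phi_k(z-a_ky)\,ds_{N_k}(y).
\end{equation}
If $k<\sigma$, then $a_k>\frac12$ and $a_kI_k=\E[\cE_{N_k}((Nz-S_k-\xi)/N_k)\mid\cF_k]$. So \eqref{Ik} follows from Lemma~\ref{l:onestep} and Jensen's inequality. If $k\ge\sigma$, one of the first $K\sigma$ side terms has size at least $N/(2K\sigma)$. By \eqref{LK} and Lemma~\ref{l:smooth}, or the smoothness of $f$ if that term is a multiple of $Z$,
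\begin{equation}\label{Phider}
|\Phi_k^{(j)}|\le C\sigma^j\Phi_k^{1-\delta}\qquad(j\le3).
\end{equation}
Two integrations by parts give
\begin{equation}\label{parts}
I_k=a_k\int\Phi_k''(z-a_ky)\,\cI_{N_k}(y)\,dy .
\end{equation}
Since $\Phi_k(z-a_ky)s_{N_k}(y)\le\Pi_k$ for every $y$, Lemma~\ref{l:onestep} again yields \eqref{Ik}.

By \eqref{geo} and \eqref{Ik}, the terms with $k>\ln^2N$ contribute $O(N^{-M})$ to \eqref{Dsum}, for every $M$. For $k\le\ln^2N$, \eqref{hybrid}, Markov's inequality and \eqref{shift} give
\[
\E\Pi_k\le2F(z+N^{(\theta-1)/2})+CN^{-M}\le C(F(z)+N^{-M}).
\]
Moreover, for each $q\ge1$,
\[
\sum_{k\ge0}\|\one_{\{k\le k_*\}}a_k\eps_{N_k}\|_q=O(r_N).
\]
Indeed, by \eqref{geo} the $k$-th summand is at most $\eps_N\min(1,N\vartheta^k)^{1/q}$ if $K\le12$, and at most $\eps_N\vartheta^{k\min(\tau,1/q)}$ if $K\ge13$. All moments of $\sigma$ are bounded, so H\"older's inequality gives, for all $\delta$ and $M$,
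\begin{equation}\label{Dbound}
|\cD_N(z)|\le C\bigl(r_NF(z)^{1-\delta}+N^{-M}\bigr).
\end{equation}

To remove $\xi$, put $u_N=3N^{-1}\ln^{7/4}N=o(r_N)$. Outside an event of probability $O(N^{-M})$ we have $|\xi|,|V_N/N|\le\ln^{7/4}N$, and then $|Y_n-(V_N+\xi)/N|\le u_N$. Thus, up to errors $O(N^{-M})$,
\begin{equation}\label{desmooth}
F(y-2u_N)+\cD_N(y-u_N)\le F_n(y)\le F(y+2u_N)+\cD_N(y+u_N).
\end{equation}
Together with \eqref{shift}, \eqref{Dbound} and their versions for upper tails, this proves \eqref{nonunif} and the bound on $\varrho$. Since the exponential moments of $Y_n$ are bounded, \eqref{nonunif} also implies, for every $M$,
\begin{equation}\label{weighted}
|F_n(y)-F(y)|\le Cr_ne^{-M|y|}.
\end{equation}

For the $\ell_p$ metrics we need a lower bound on the density.

\begin{lem}\label{l:density}
For each $\delta\in(0,1)$ we have $f(y)\ge c\,\bar F(y)^{1+\delta}>0$ on $\R$.
\end{lem}

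\begin{proof}
As $b$ takes both signs, \eqref{fix} shows that $Z$ is unbounded in both directions. So $\bar F>0$. Let $\psi(x)=b(x)+\ip x\ZZ$. For $0<\epsilon\le1$ consider the event
\[
\mathcal G=\bigl\{\max_i|Z^{(i)}|\le1/\epsilon,\ \ \min_\Sigma\psi\le y-\epsilon,\ \ \max_\Sigma\psi\ge y+\epsilon\bigr\}.
\]
On $\mathcal G$ the function $\psi$ is $\frac12$-H\"older with constant $C/\epsilon$. So $\Sigma$ contains two balls of radius $c\epsilon^4$, at distance at least $c\epsilon^4$ from its boundary, on which $\psi\le y-\epsilon/2$ and $\psi\ge y+\epsilon/2$, respectively. On their convex hull $\psi$ is $(C/\epsilon)$-Lipschitz. For $0<u\le\epsilon/2$, each segment joining corresponding points of the two balls meets $\{y<\psi\le y+u\}$ in length at least $c\epsilon u$. Fubini's theorem and $u\downarrow0$ give $f(y)\ge c\epsilon^{4K}\PP(\mathcal G)$.

Take $q=4K/\delta$ and $\epsilon=c_0\bar F(y)^{1/q}$ with $c_0$ small. It remains to show $\PP(\mathcal G)\ge c\bar F(y)$. The first condition in $\mathcal G$ fails with probability at most $C\epsilon^q=Cc_0^q\bar F(y)$. Note that $\psi(\ee_i)-Z^{(i)}=L(\ee_i)\in\{1,2\}$. Choose $y_0$ with $F(y_0)^K\le1/(2C_q)$, where $C_q$ is from \eqref{shift}.

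For $y\le y_0$ the other two conditions hold if $\psi(D)\le y-\epsilon$ and $\max_iZ^{(i)}>y$. By \eqref{shift} this has probability at least $F(y-\epsilon)-F(y)^m\ge F(y)/(2C_q)-\epsilon^q$. For $y>y_0$ they hold if $Z^{(0)}>y$ and $Z^{(1)}\le y_0-3$, which has probability at least $F(y_0-3)\bar F(y)$.\qed
\end{proof}

Fix $p$. Take $\delta<1/(2p)$ so small that $r_nn^{2p\delta}\to0$. For $n^{-2p}\le u\le\frac12$ put $u_\pm=u\pm C_1r_nu^{1-\delta}$, which lie in $[u/2,3u/2]$ for large $n$. If $C_1$ is large, \eqref{nonunif} gives $F_n(F^{-1}(u_-))<u\le F_n(F^{-1}(u_+))$. Hence $F_n^{-1}(u)$ lies between $F^{-1}(u_-)$ and $F^{-1}(u_+)$, and Lemma~\ref{l:density} yields
\begin{equation}\label{quant}
|F_n^{-1}(u)-F^{-1}(u)|\le Cr_nu^{-2\delta}.
\end{equation}
By the Cauchy--Schwarz inequality, $\int_0^{n^{-2p}}|F_n^{-1}-F^{-1}|^p=O(n^{-p})=o(r_n^p)$. The range $u\ge\frac12$ is symmetric. Thus $\ell_p(Y_n,Z)=O(r_n)$.\qed

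\subsection{Proof of Theorem~\ref{t:small}}

Let $K\le12$ and $v_N=N\int\cI_N=\frac N2(\E U_N^2-\E Z^2)$. Interpolation gives $\|G_N\|_2\le\|G_N\|_1^{1/3}\|G_N\|_4^{2/3}=o(\sqrt N)$. So the coupling with $D'$, \eqref{bclose} and \eqref{toll} show that
\[
v_N=\E[b(D)G_N]+\E[b(\hat D)\Xi_N]+O(1).
\]
By Lemma~\ref{l:mean}, $\Xi_N=K\eta_N+O(1+\sum_i\ln(N/J_i))$, and the error term has bounded mean. As $\E b(\hat D)=O(1/N)$, the second expectation is bounded. Lemma~\ref{l:excess} now gives
\begin{equation}\label{vN}
v_N=(\kappa_K+o(1))\ln N .
\end{equation}

The terms $k<\sigma$ contribute $O(\ln N/N)$ to \eqref{Dsum}. For $k\ge\sigma$, \eqref{Phider}, \eqref{parts} and Lemma~\ref{l:onestep} give $I_k=v_{N_k}\Phi_k''(z)/N+O(\sigma^3a_k\ln N/N)$. By \eqref{geo}, uniformly in $z$,
\[
\cD_N(z)=r_N\,\Theta_N''(z)+O\Bigl(\frac{\ln N}N\Bigr),\qquad\Theta_N=\frac1{\ln^2N}\,\E\sum_{k=\sigma}^{k_*}v_{N_k}\Phi_k .
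\]

Before time $k_*$, the increments $\ln(N_k/N_{k+1})$ have bounded conditional second moments, and their conditional means tend to $-\E\sum_iD_i\ln D_i=\HH$ as $N_k\to\infty$. Let $k=\lfloor t\ln N\rfloor$ with $t>0$. By the weak law of large numbers for martingales, $\ln N_k/\ln N\to(1-t\HH)^+$ in probability. So by \eqref{vN},
\[
\one_{\{\sigma\le k\le k_*\}}\,v_{N_k}/\ln N\to\kappa_K(1-t\HH)^+
\]
boundedly and in probability. Also $a_k\to0$ in probability, so \eqref{hybrid} gives $\E\Phi_k\to F$ uniformly. Write the sum over $k$ as an integral over $t$ and dominate it by $C\min(1,N\vartheta^k)$. This shows
\[
\Theta_N\to\kappa_K\int_0^\infty(1-t\HH)^+dt\cdot F=c_KF\qquad\text{uniformly.}
\]
By \eqref{Phider} and \eqref{geo}, $\|\Theta_N'''\|_\infty\le C\,\E[\sigma^3k_*]/\ln N=O(1)$. The Landau--Kolmogorov inequality therefore gives $\Theta_N''\to c_Kf'$ uniformly. The expansion of $F_n$ follows from \eqref{desmooth}, and with it the limit for $\varrho$.

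For the variance, apply dominated convergence and \eqref{weighted} to $\E Y_n^2-\E Z^2=-2\int y(F_n-F)\,dy$. Since $f>0$, the expansion of $F_n$ also gives $(F_n^{-1}(u)-F^{-1}(u))/r_n\to-c_K(f'/f)(F^{-1}(u))$ for $0<u<1$. Dominated convergence and \eqref{quant} give the limit for $\ell_p$. The norm is finite because $|f'/f|\le C\bar F^{-2\delta}$ by \eqref{LK} and Lemma~\ref{l:density}.\qed

\subsection{Proof of Theorem~\ref{t:kappa}}

Triangulating the walls shows that
\[
\Psi(u):=\sum_{j=0}^K\int e^{-ux_j}\,\nu(dx)=\sum_{r,k}\frac{c_{r,k}}{(u+r)^k}
\]
with rational $c_{r,k}$. Each $r$ has the form $|v|/v_j$, where $v$ spans an extreme ray of a cone $C_t$. So the sum of the marginals of $\nu$ has density $\sum c_{r,k}\,y^{k-1}e^{-ry}/(k-1)!$. Under $\nu$, normalized, $|x|$ is Gamma$(m)$ distributed and independent of $x/|x|$. Integrating $|x|\,b(x/|x|)=L(x)+\alpha(\sum_jx_j\ln x_j-|x|\ln|x|)$ gives
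\begin{equation}\label{kappaformula}
m\kappa_K=\int L\,d\nu+\alpha\sum_{r,k}\frac{k\,c_{r,k}}{r^{k+1}}\,(H_k-H_m-\ln r).
\end{equation}
Here $\alpha$ and $\int L\,d\nu$ are rational, and $\sum_kk\,c_{r,k}r^{-k-1}$ is the residue of $\Psi(u)/u^2$ at $-r$. Below we write vectors as strings of digits. The values of $\alpha$ are from \cite[Table~1]{HIKLN}.

\emph{The case $K=2$.} The only wall is $\{x_0=x_2\}$, with $\nu=x_0e^{-|x|}dx_0\,dx_1$. Thus $\int L\,d\nu=\frac54$ and $\Psi(u)=\frac1{4(u+1)}+\frac2{(u+2)^2}$. With $\alpha=\frac95$, \eqref{kappaformula} gives $\kappa_2$.

\emph{The case $K=3$.} There are seven walls. Four are spanned by
\[
\{1000,1010,1101\},\quad\{0100,1010,1101\},\quad\{1010,1011,1101\},\quad\{1001,1011,1101\},
\]
and the others are the reversals of the first three. In the coordinates given by the spanning vectors, $\nu$ has density $x_1e^{-|x|}$ on the first wall and $x_0e^{-|x|}$ on the other three. Integration gives $\int L\,d\nu=2(\frac7{18}+\frac{10}9+\frac{14}{27})+\frac{17}{36}=\frac{487}{108}$ and
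\[
\Psi(u)=\frac1{u+1}-\frac4{3(u+2)}+\frac{22}{3(u+2)^2}+\frac{11}{6(u+3)}-\frac2{(u+3)^2}-\frac6{(u+3)^3}.
\]
With $\alpha=\frac{133}{78}$, \eqref{kappaformula} gives $\kappa_3$.

\emph{The case $K=4$.} Since $1$ and the logarithms of the primes are linearly independent over $\mathbb Q$, it suffices to show that $\ln5$ has a nonzero coefficient in \eqref{kappaformula}. Solving the inequalities that define the $14$ cones gives, up to reversal:
\begin{center}\small
\begin{tabular}{c|l}
$h_t$& extreme rays of $C_t$\\\hline
12344&10000, 01000, 10100, 11010, 21101\\
12443&10000, 01000, 11001, 11010, 21101, 21011\\
13333&10000, 10100, 10010, 10110, 10101, 11010, 21101, 21011\\
13442&10000, 10001, 11001, 10101, 21101, 21011, 21012\\
14432&10000, 10001, 10010, 10011, 10101, 21011, 21012\\
22233&01000, 00100, 10100, 01010, 11010, 01101, 10110, 10101, 21101\\
22332&01000, 01001, 01010, 11001, 11010, 01011, 01101, 10101, 21101, 21011, 11012, 21012
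\end{tabular}
\end{center}
The prime $5$ enters only through $v=21101$, $v'=21011$ and their reversals, with $r\in\{5,\frac52\}$. Put
\[
a=01000,\quad y=10100,\quad y'=10010,\quad o=11001,\quad p=11010,\quad q=10101,\quad z=21012,
\]
and identify each vector with the linear form $\ip s\cdot$. Let $\hat L(s)=\int_{\R^5_{\ge0}}L(x)e^{-\ip sx}dx$.

On the open orthant, the measure $-\partial_0^2L$ is carried by the walls with $w_0\ne0$. By the table, seven of these contain $v$ or $v'$, and all seven have $|w_0|=1$. Triangulating them produces nine simplicial cones that contain $v$ or $v'$, each unimodular in $(x_1,\dots,x_4)$. Their rays are the factors in the denominators of their contribution to the Laplace transform of $-\partial_0^2L$:
\[
\frac1{vpa}\Bigl(\frac1y+\frac1o\Bigr)+\frac1{v'qz}\Bigl(\frac1{y'}+\frac1o\Bigr)+\frac1{pq}\Bigl(\frac1{vy}+\frac1{v'y'}\Bigr)+\frac1{vv'}\Bigl(\frac1{op}+\frac1{oq}+\frac1{pq}\Bigr).
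\]
Since $v=y+o$, $v'=y'+o$ and $v+v'=s_0+o+p+q$, this equals $-s_0/(opqvv')$ plus terms without poles along $v=0$ or $v'=0$. The transform of $-\partial_0^2L$ is $-s_0^2\hat L$ plus boundary terms from $\{x_0=0\}$, which have no such poles either. By symmetry, $\hat L$ is the sum of
\[
Q(s)=\frac1{s_0\,o\,p\,q\,v\,v'},
\]
its reversal, and a rational function whose denominator involves none of $v$, $v'$ and their reversals.

On the open orthant $e^{|x|}\nu=-\frac12\sum_ix_i\partial_i^2L$. Integration by parts shows that the Laplace transform of this measure is
\[
\frac12\sum_i\Bigl(\frac\partial{\partial s_i}(s_i^2\hat L)-\lim_{s_i\to\infty}s_i\hat L\Bigr).
\]
We have $s_iQ\to0$ as $s_i\to\infty$, and $Q$ is homogeneous of degree $-6$. With $Q_j(u)=Q(\one+u\ee_j)$, it follows that $\Psi$ has the same polar parts at $-5$ and $-\frac52$ as $\sum_j\bigl((4+2u)Q_j+u(1+u)Q_j'\bigr)$. Derivatives have no residues, so $\Psi/u^2$ has the same residues there as $\sum_j(5+2u)Q_j/u^2$. Now
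\[
Q_0=\frac1{(1+u)(3+u)^3(5+2u)^2},\quad Q_1=Q_4=\frac1{3(3+u)^2(5+u)^2},\quad Q_2=Q_3=\frac1{45(3+u)(5+u)} .
\]
The residues add up to $-\frac{32}{75}-\frac2{60}+\frac2{450}=-\frac{41}{90}$. So $\ln5$ has the coefficient $\frac{41}{450}\alpha\ne0$ in $\kappa_4$.\qed

\subsection{Proof of Theorem~\ref{t:large}}

Let $K\ge13$. If $B_K=0$, then $\eta_N=O(N^{\tau'})$, and the proof of Theorem~\ref{t:upper} applies with $\tau'$ in place of $\tau$. This gives the second half of (a). For (b), note that $\E R$ enters \eqref{B} only through $e_m$, whose coefficient $\chi_m/(m+1)$ is not zero.

\emph{The lower bound in (a).} Let $\Lambda(s)=\ln\E e^{sZ}$ for $s\ge0$. By \eqref{fix}, the function
\begin{equation}\label{tilt}
\exp\Bigl(sb(D)+\sum_i\Lambda(D_is)-\Lambda(s)\Bigr)
\end{equation}
is the density of a probability measure $\PP_s$, with expectation $\E_s$. Define $\cA g(s)=\E_s\sum_iD_i^\lambda g(D_is)$ and $g_0=\cA1-1$. As $m\,\E D_0^\lambda=1$, we have $g_0(s)=O(s)$ near $0$. For every $s_0$, the operator $\cA$ contracts the norm $\sup_{0<s\le s_0}|g(s)|/s$, because $\sup_{s\le s_0}\E_s\sum_iD_i^{1+\tau}<1$. Hence
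\[
g=1+\sum_{k\ge0}\cA^kg_0
\]
is continuous, with $g(0)=1$ and $\cA g=g$. We claim that for fixed $s>0$,
\begin{equation}\label{laplace}
\E e^{sY_n}-\E e^{sZ}=2se^{\Lambda(s)}\re\bigl(AN^{\lambda-1}(g(s)-1)\bigr)+o(N^{\tau-1}).
\end{equation}

By \eqref{toll} and Lemmas \ref{l:excess} and \ref{l:mean}, the bounded variable $T_j/j-b(\hat D)$ equals $2\re(Aj^{\lambda-1}(\sum_i\hat D_i^\lambda-1))$ up to an error $o(j^{\tau-1})$ in $L_1$. Its second moment is therefore $o(j^{\tau-1})$. Using the coupling with $D'$ we get, locally uniformly in $u\ge0$,
\[
\int e^{uy}\,d\cE_j(y)=2ue^{\Lambda(u)}\re\bigl(Aj^{\lambda-1}g_0(u)\bigr)+o(j^{\tau-1}).
\]
The left side also equals $u^2\int e^{uy}\cI_j(y)\,dy=O(u^2j^{\tau-1})$.

Apply \eqref{spine} with $\varphi(v)=e^{sv/N}$. The exponential moments of $S_k/N$ are bounded uniformly in $k$ and $N$. Indeed, by Jensen's inequality a side term of size $j$ contributes a factor of at most $C^{j/N}$, and the sum of the terms $T$ is a conditional expectation of a copy of $V_N$. So by \eqref{geo} and the Cauchy--Schwarz inequality, the $k$-th term of \eqref{spine} is $O(N^{\tau-1}\vartheta^{k\tau/2})$. For fixed $k$ it equals
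\[
2s\re\Bigl(AN^{\lambda-1}\,\E\bigl[a_k^{\lambda-1}e^{sS_k/N+\Lambda(a_ks)}g_0(a_ks)\bigr]\Bigr)+o(N^{\tau-1}).
\]
In each of the first $k$ steps the normalized toll and split vector converge jointly in law to $(b(D),D)$, and the normalized side terms converge to copies of $Z$. So the last expectation tends to $e^{\Lambda(s)}\cA^kg_0(s)$. Summing over $k$ and using $\E e^{sY_n}-\E e^{sV_N/N}=O(1/N)$ proves \eqref{laplace}.

The factor $N^{\lambda-1}$ rotates, so a lower bound for all large $n$ needs two values of $g-1$ with different directions.

\begin{lem}\label{l:rotate}
There are $s_1,s_2>0$ such that $g(s_1)-1$ and $g(s_2)-1$ are linearly independent over $\R$.
\end{lem}

\begin{proof}
We first describe $\PP_s$ as $s\to\infty$. Call all coordinates of $D$ but the largest \emph{small}, and let $y$ be their sum. We have $L(\ee_i)=2$ at the $K-1$ inner corners $0<i<K$ of $\Sigma$, and $L(\ee_0)=L(\ee_K)=1$. Put $\Omega=((K-1)K!\,e^{2s})^{1/K}$ and $\rho=s\Lambda'(s)$. Since $\Lambda$ is strictly convex with $\Lambda(0)=\Lambda'(0)=0$, we have $\rho\to\infty$.

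Near an inner corner, \eqref{tilt} is at least $\exp(2s-Cs\sqrt y-\rho y)$. Integration over $y\le t/\rho$, with $t$ fixed, gives
\[
1\ge(\Omega/\rho)^K\,e^{-Cs\sqrt{t/\rho}}\int_0^t\frac{u^{K-1}e^{-u}}{(K-1)!}\,du .
\]
This shows first that $\rho\ge e^{s/K}$ for large $s$, and then, letting $t\to\infty$, that $\liminf\rho/\Omega\ge1$.

On $\{y>1/s\}$, convexity gives $\sum_i\Lambda(D_is)\le\Lambda(s-1)+\Lambda(1)$. Hence $\PP_s(y>1/s)\le e^{-c\Omega/s}$ for large $s$. On $\{y\le1/s\}$ near $\ee_i$, the small coordinates contribute at most $sy\Lambda(1)$ to the exponent of \eqref{tilt}, and $\Lambda(s)-\Lambda(s-sy)\ge sy\Lambda'(s-sy)$. So there \eqref{tilt} is at most
\[
\exp\bigl(sL(\ee_i)+Csy-(1-o(1))\,\Omega y\,e^{-2sy/K}\bigr).
\]
Rescale the small coordinates to $u_l=\Omega D_l$. On $\{y\le1/s\}$, the Lebesgue density of $\PP_s$ in these coordinates is dominated by $Ce^{-c\sum u_l}$. Its upper limit is at most $e^{-\sum u_l}/(K-1)$ at each inner corner and is $0$ at the two outer corners. These upper bounds have total mass one, so the densities converge to them in $L_1$. Thus the $u_l$ converge in law, with all moments, to $K$ independent standard exponentials.

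Next we show $g=O(\Upsilon)$, where $\Upsilon(s)=e^{2as}/(1+as)$ and $a=(1-\tau)/K$. Note that $\Upsilon(s)$ is of order $\Omega^{1-\tau}/s$ and $\Upsilon'\ge a\Upsilon$. If the bound fails, there are points $s\to\infty$ at which $M_s=|g(s)|/\Upsilon(s)$ is the maximum of $|g|/\Upsilon$ on $[0,s]$ and $M_s\to\infty$. At these points $g=\cA g$ gives
\[
M_s\Upsilon(s)\le M_s\Upsilon(s)\bigl(\E_se^{-asy}+K\,\PP_s(y>1/s)\bigr)+C\Omega^{-\tau}.
\]
The bracket is at most $1-cs/\Omega$. So $M_s$ is bounded, a contradiction.

Finally, $g=\cA g$ and $g(0)=1$ yield
\begin{align*}
g(s)-\E_sg(s-sy)&=\E_s\bigl[((1-y)^\lambda-1)g(s-sy)\bigr]+\E_s\sum_{l\text{ small}}D_l^\lambda g(D_ls)\\
&=O(\Upsilon(s)/\Omega)+(K\Gamma(1+\lambda)+o(1))\,\Omega^{-\lambda}=(K\Gamma(1+\lambda)+o(1))\,\Omega^{-\lambda}.
\end{align*}
If all values of $g-1$ lay on one line through $0$, so would the left side. This is impossible, because $\im\lambda\ne0$ and $\Omega$ takes all large values.\qed
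\end{proof}

Suppose $B_K\ne0$. By Lemma~\ref{l:rotate}, for every large $n$ the modulus of \eqref{laplace} is at least $cr_n$ for $s=s_1$ or $s=s_2$. The left side of \eqref{laplace} is $-s\int e^{sy}(F_n-F)\,dy$. By \eqref{weighted} there is a fixed $y_0$ such that $|y|>y_0$ contributes at most $cr_n/2$. Hence $\int_{-y_0}^{y_0}|F_n-F|\ge c'r_n$. This bounds both $\varrho$ and $\ell_p\ge\ell_1=\int|F_n-F|$ from below, and proves (a).

\emph{Part (c).} Here $m\ge27$ and $\frac12<\tau<1$. For InsertionSort, $e_j+\gamma=\frac{j+1}2-\frac1j$ for $1\le j\le K$, and $e_j=\E\Delta_j$ for $j\ge m$. We have $\chi_0=\chi_K=1$ and
\[
\chi_j-\chi_{j-1}=\frac{(1-\lambda)\chi_j}{j+1},\qquad(j+2)\chi_j-(j+1)\chi_{j-1}=(2-\lambda)\chi_j .
\]
The second identity gives $\sum_{j=1}^K\chi_j=K/(2-\lambda)$. Summation by parts in \eqref{B} now yields
\begin{equation}\label{Bins}
(1-\lambda)B_K=\frac K2\,\frac{1-\lambda}{2-\lambda}-\Bigl(\frac{L(\one)}m-1+\frac1K\Bigr)-\sum_{j=1}^{K-1}\frac{\chi_j}{j(j+1)}+\sum_{j\ge m}(e_j-e_{j+1})\chi_j .
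\end{equation}
We show that the first term dominates.

The sum $\sum_{i=1}^K\arg(i+\lambda)$ is a positive multiple of $2\pi$, and it is at most $\im\lambda\sum_{i=1}^K(i+\frac12)^{-1}\le\im\lambda\cdot\ln m$. Hence
\[
\frac{|2-\lambda|^2}{|1-\lambda|^2}\le1+\frac2{(\im\lambda)^2}\le1+\frac{\ln^2m}{2\pi^2}.
\]

As $|i+\lambda|^2-(i+1)^2$ decreases in $i$, the sequence $|\chi_j|$ first falls and then rises. So $|\chi_j|\le1$ for $j\le K$, and the two middle terms of \eqref{Bins} together have modulus at most $L(\one)/m$. A complete tree gives $L(\one)/m\le\log_2m+0.09$.

The entropy bound gives $\gamma\ge\HH/\ln2\ge\log_2m-0.61>4$. Thus $e_m\le0.7$. By Lemma~\ref{l:excess}, $e_j$ is nonincreasing for $j\ge m$, and $e_j\le m(m-7)/(2j)\le(m-6)/(2t)$ for $t\in[\frac jm,\frac{j+1}m]$. Also $|\chi_j|\le\prod_{i=m}^j\frac{i+1}{i+1/2}\le\sqrt{(j+1)/m}$. After another summation by parts, the last term of \eqref{Bins} has modulus at most
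\[
0.7+\int_1^\infty\min\Bigl(0.7,\frac{m-6}{2t}\Bigr)\frac{dt}{2\sqrt t}=\sqrt{1.4(m-6)} .
\]

So $B_K\ne0$ provided that
\[
\frac{m-1}{2\sqrt{1+\ln^2m/(2\pi^2)}}>\log_2m+0.09+\sqrt{1.4(m-6)} .
\]
At $m=27$ the left side exceeds $10.4$ and the right side is below $10.3$. For real $m\ge27$ the logarithmic derivative of the left side is at least $0.88/m$, and that of the right side is at most $0.65/m$. Hence the inequality holds for all $m\ge27$.\qed

\end{document}
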